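# A short proof of Rotem's characterization of the support function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotem characterized the support function of a log-concave function by order preservation, additivity and its values on convex sets, without assuming surjectivity. We give a proof of about one page that uses only Legendre duality and convexity on a line. The idea is to postpone additivity. The other two hypotheses already force the formula $f\mapsto (F\circ(-\log f))^*$ for an increasing convex function $F$ of one variable. A single instance of additivity then makes $F$ linear.

## 1. Introduction

Fix $n\ge1$. Let $\mathrm{Cvx}$ be the set of lower semicontinuous convex functions $\mathbb R^n\to(-\infty,\infty]$ that are not identically $+\infty$, and let $\mathrm{LC}=\{e^{-u}:u\in\mathrm{Cvx}\}$. The Legendre transform of $u$ and the support function of $f\in \mathrm{LC}$ are

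$$u^*(y)=\sup_x\big(\langle x,y\rangle-u(x)\big),\qquad h_f=(-\log f)^*.$$

If $K$ is a nonempty closed convex set, then $h_{\mathbf 1_K}$ is the usual support function $h_K$. We write $\delta_x$ for the function equal to $0$ at $x$ and to $+\infty$ elsewhere.

A map $T$ is an *order embedding* if $\varphi\le\psi\iff T\varphi\le T\psi$. It need not be onto.

### Previous results

Artstein-Avidan and Milman [1] determined the surjective order embeddings of $\mathrm{Cvx}$. In [2] they characterized the support map among additive bijections. Iusem, Reem and Svaiter [3] extended the result of [1] to Banach spaces, again assuming surjectivity.

Answering a question of Milman, Rotem gave a characterization that does not assume surjectivity.

**Theorem 1** (Rotem [5, Theorems 4 and 3]).

**(a)** *Let $T:\mathrm{Cvx}\to\mathrm{Cvx}$ be an order embedding that fixes every positively homogeneous function and whose image is closed under addition. Then there is $C>0$ such that $T\varphi(x)=\frac1C\varphi(Cx)$ for all $\varphi$ and $x$.*

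**(b)** *Let $S:\mathrm{LC}\to\mathrm{Cvx}$ be an order embedding with $S\mathbf 1_K=h_K$ for every nonempty closed convex set $K$. Suppose that $S(f\oplus g)=Sf+Sg$ for some operation $\oplus$ on $\mathrm{LC}$. Then there is $C>0$ such that $Sf(x)=\frac1C h_f(Cx)$ for all $f$ and $x$, and $f\oplus g$ is the Asplund sum $f\star g$.*

We make two conventions explicit. First, a sum of two members of $\mathrm{Cvx}$ can be identically $+\infty$. We impose the additivity hypotheses, and consider $f\oplus g$, only for pairs where this does not happen. This only weakens the hypotheses, and without it even the identity map would violate those of (a). Second, $f\star g$ means the upper semicontinuous hull of $x\mapsto\sup_{y+z=x}f(y)g(z)$. Taking the hull is necessary to stay in $\mathrm{LC}$.

The only earlier proof of Theorem 1 that I know is the one in [5, Section 2], parts of which Rotem credits to Segal and Slomka. It has seven steps and two auxiliary lemmas. It shows that $T$ preserves affine functions, and then uses a classification of subsemigroups of $\mathbb R$ and a cardinality argument to show that every affine function lies in the image. It next proves that delta functions, tangency and collinearity are preserved, and finally applies the fundamental theorem of affine geometry.

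### What is new

We give a shorter proof of two statements that together are stronger than Theorem 1.

Call $F:\mathbb R\to\mathbb R$ *admissible* if it is convex and strictly increasing and $F(0)=0$. Such a function is continuous and tends to $+\infty$ at $+\infty$. We put $F(+\infty)=+\infty$.

**Theorem 2.** *A map $T:\mathrm{Cvx}\to\mathrm{Cvx}$ is an order embedding fixing every linear function if and only if there is an admissible $F$ such that*

$$T\varphi=(F\circ\varphi^*)^*\qquad\text{for all }\varphi\in\mathrm{Cvx}.$$

**Theorem 3.** *Let $T$ be as in Theorem 2. Then $T$ maps the constant function $1$ to a constant $c>0$. If $T\delta_\theta+T1$ lies in the image of $T$ for one unit vector $\theta$, then $T\varphi(x)=c\,\varphi(x/c)$ for all $\varphi$ and $x$.*

So in Theorem 1(a) it suffices that linear functions are fixed and that one particular sum lies in the image. Theorem 2 describes all the maps that appear when additivity is dropped. To my knowledge both statements are new.

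The proof needs no semigroup lemma, no surjectivity on affine functions, no study of tangents or collinearity, and no fundamental theorem of affine geometry. It uses no result of [1], [2], [3] or [5]. The device of testing against delta functions comes from [1] and [5], and the deduction of (b) from (a) is Rotem's.

## 2. Two standard facts

**Duality** [4, Theorem 12.2]. If $w$ is a proper convex function, then $w^*\in\mathrm{Cvx}$ and $w^{**}$ is the lower semicontinuous hull of $w$. In particular, $u\mapsto u^*$ is an order-reversing involution of $\mathrm{Cvx}$. Directly from the definition,

$$\delta_x^*=\langle x,\cdot\rangle,\qquad (u+t)^*=u^*-t\quad(t\in\mathbb R).$$

**Lemma.** *A convex function $g:\mathbb R\to(-\infty,\infty]$ that is bounded above near $-\infty$ is nondecreasing. If it is bounded above on all of $\mathbb R$, it is constant.*

*Proof.* Let $s<t$ with $g(t)<\infty$, and let $M$ bound $g$ from above near $-\infty$. For all sufficiently negative $r$,

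$$g(s)\le\frac{t-s}{t-r}\,M+\frac{s-r}{t-r}\,g(t).$$

Letting $r\to-\infty$ gives $g(s)\le g(t)$. For the second claim, apply the first to both $g(t)$ and $g(-t)$. ∎

## 3. Proof of Theorem 2

Let $T$ be an order embedding that fixes the linear functions, and put $Ru=(T(u^*))^*$. By duality, $R$ is an order embedding of $\mathrm{Cvx}$ and $R\delta_x=\delta_x$ for all $x$. The inequality $u\le\delta_x$ says exactly that $u(x)\le0$. Hence

$$u(x)\le0\iff Ru(x)\le0. \tag{1}$$

We must show that $Ru=F\circ u$ for an admissible $F$.

**Step 1.** *For all $x\in\mathbb R^n$ and $t\in\mathbb R$ there is $t'\in\mathbb R$ with $R(\delta_x+t)=\delta_x+t'$.*

Put $g=R(\delta_x+t)$. Since $g\in\mathrm{Cvx}$, it suffices to show that $g=+\infty$ away from $x$. If $t\ge0$, this follows from $g\ge R\delta_x=\delta_x$.

Let $t<0$. By (1), $g>0$ away from $x$, and the image $R0$ of the zero function satisfies $R0\le0$. Since $\delta_x+t\not\ge0$, we have $g\not\ge R0$. So $g$ is negative somewhere, necessarily at $x$. If $g(y)$ were finite for some $y\ne x$, convexity would make $g$ negative at points of the open segment $(x,y)$ near $x$. This is a contradiction.

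**Step 2.** *For all $u,v\in\mathrm{Cvx}$ and $x,y\in\mathbb R^n$,*

$$u(x)<v(y)\ \Longrightarrow\ Ru(x)<Rv(y). \tag{2}$$

Suppose first that $x=y$, and put $t=u(x)\in\mathbb R$. Then $u\le\delta_x+t$ and $v\not\le\delta_x+t$. Applying $R$ and Step 1 gives $Ru(x)\le t'<Rv(x)$.

If $x\ne y$, choose an affine function $\ell$ with

$$u(x)<\ell(x)<\ell(y)<v(y).$$

As $s\to-\infty$ we have $\ell(x+s(y-x))\to-\infty$. By (1), the convex function $s\mapsto R\ell(x+s(y-x))$ is at most $0$ near $-\infty$, so by the Lemma it is nondecreasing. Combining this with the first case, applied at $x$ and at $y$, gives

$$Ru(x)<R\ell(x)\le R\ell(y)<Rv(y).$$

**Step 3.** *Construction of $F$.*

Fix a unit vector $\theta$, let $\lambda=\langle\theta,\cdot\rangle$, and define

$$F(t)=(R\lambda)(t\theta),\qquad t\in\mathbb R.$$

This function is convex. Since $\lambda(t\theta)=t$, (2) shows that it is strictly increasing. It is therefore finite and continuous, and it tends to $+\infty$ at $+\infty$. For any $u$ and $x$, and any real $s$ and $t$, (2) also gives

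$$s<u(x)\ \Rightarrow\ F(s)<Ru(x),\qquad\qquad u(x)<t\ \Rightarrow\ Ru(x)<F(t).$$

Let $s\uparrow u(x)$ and, if $u(x)$ is finite, let $t\downarrow u(x)$. We obtain $Ru(x)=F(u(x))$. Taking $u=\delta_x$ shows that $F(0)=0$, so $F$ is admissible.

**The converse.** If $F$ is admissible, then $u\mapsto F\circ u$ maps $\mathrm{Cvx}$ into itself, is an order embedding, and fixes every $\delta_x$. By duality, $\varphi\mapsto(F\circ\varphi^*)^*$ is an order embedding that fixes every linear function. ∎

## 4. Proof of Theorem 3

Take $F$ from Theorem 2 and put $c=-F(-1)>0$. Since $1^*=\delta_0-1$, we have $T1=(\delta_0-c)^*=c$.

Suppose that $T\psi=T\delta_\theta+c$ for some $\psi\in\mathrm{Cvx}$. Take Legendre transforms and evaluate at $t\theta$. With $w(t)=\psi^*(t\theta)$, this gives

$$F(w(t))=F(t)-c\qquad(t\in\mathbb R). \tag{3}$$

As $F$ is strictly increasing, (3) implies that $w(t)<t$ for all $t$ and that $w(0)=-1$. The convex function $w(t)-t$ is thus bounded above, and the Lemma gives $w(t)=t-1$.

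Now (3) says that the continuous convex function $F(t)-ct$ has period $1$. By the Lemma it is constant, so $F(t)=ct$. Therefore

$$T\varphi(x)=(c\,\varphi^*)^*(x)=c\,\varphi(x/c).\qquad∎$$

## 5. Proof of Theorem 1

**(a)** Linear functions are positively homogeneous, so $T$ is as in Theorem 2. Since $T1$ is a finite constant, $T\delta_\theta+T1$ is not identically $+\infty$, and so it lies in the image of $T$. Theorem 3 gives the claim with $C=1/c$. Note that we used only that $T$ fixes the linear functions.

**(b)** The map $\varphi\mapsto e^{-\varphi^*}$ is an order isomorphism from $\mathrm{Cvx}$ onto $\mathrm{LC}$, with inverse $f\mapsto h_f$. It sends $\langle a,\cdot\rangle$ to $\mathbf 1_{\{a\}}$. Hence $T\varphi=S(e^{-\varphi^*})$ is an order embedding that fixes the linear functions. Its image equals that of $S$, which is closed under addition. By the proof of (a),

$$Sf(x)=(Th_f)(x)=\tfrac1C\,h_f(Cx).$$

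The hypothesis on $\oplus$ now reads $h_{f\oplus g}=h_f+h_g$. Write $f=e^{-u}$ and $g=e^{-v}$, and let $w(x)=\inf_{y+z=x}(u(y)+v(z))$. Then $w$ is convex and not identically $+\infty$, and

$$w^*(p)=\sup_{y,z}\big(\langle p,y+z\rangle-u(y)-v(z)\big)=h_f(p)+h_g(p)=h_{f\oplus g}(p).$$

This is finite for some $p$, so $w$ has an affine minorant and is proper. By duality, $f\oplus g=e^{-w^{**}}$ is the upper semicontinuous hull of $e^{-w}$, which is $f\star g$. ∎

## 6. Remarks

**1. All order-embedding extensions of the support function.** By Theorem 2, the order embeddings $S:\mathrm{LC}\to\mathrm{Cvx}$ with $S\mathbf 1_{\{a\}}=\langle a,\cdot\rangle$ for all $a$ are exactly the maps

$$Sf=\big(F\circ(-\log f)\big)^*,\qquad F\text{ admissible}.$$

Each of them satisfies $S\mathbf 1_K=h_K$ for every $K$, because $F$ fixes $0$ and $+\infty$. To show that additivity cannot be dropped, Rotem used the support functions of $\alpha$-concave functions with $\alpha<0$ [5, Example 2]. These are the cases $F(t)=(1-e^{-\alpha t})/\alpha$.

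**2. Infinite dimensions.** Theorems 2 and 3, and hence Theorem 1(a), hold on every nonzero real Hausdorff locally convex space $X$. Here "linear" means continuous linear, and $\theta$ is any nonzero vector. Conjugation is an order-reversing bijection from $\mathrm{Cvx}(X)$ onto the proper weak\* lower semicontinuous convex functions on $X^*$ [6, Section 2.3], and $R$ acts on the latter class. The function $\ell$ in Step 2 exists because $X$ separates the points of $X^*$. In Step 3 and Section 4, evaluate at $t\theta'$ instead of $t\theta$, where $\theta'\in X^*$ satisfies $\langle\theta,\theta'\rangle=1$. Nothing else changes.

## References

[1] S. Artstein-Avidan and V. Milman, *The concept of duality in convex analysis, and the characterization of the Legendre transform*, Ann. of Math. (2) 169 (2009), 661–674.

[2] S. Artstein-Avidan and V. Milman, *A characterization of the support map*, Adv. Math. 223 (2010), 379–391.

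[3] A. N. Iusem, D. Reem and B. F. Svaiter, *Order preserving and order reversing operators on the class of convex functions in Banach spaces*, J. Funct. Anal. 268 (2015), 73–92; arXiv:1212.1120.

[4] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[5] L. Rotem, *Support functions and mean width for α-concave functions*, Adv. Math. 243 (2013), 168–186; arXiv:1210.4340. Numbering follows the arXiv version.

[6] C. Zălinescu, *Convex Analysis in General Vector Spaces*, World Scientific, 2002.
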